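\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathrm{M}}

\begin{document}

\title[Hopf orders up to twist]{Semisimple Hopf algebras that cannot be twisted into integral form}
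\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuadra and Meir asked whether every complex semisimple Hopf algebra acquires a Hopf order over a number ring after twisting its coproduct, or its coproduct and its product. We answer both questions in the negative. For every prime $p$ we construct semisimple Hopf algebras $H$ such that, for any finite dimensional Hopf algebra $K$, no Hopf algebra obtained from $H\otimes K$ by twists, cocycle deformations and duals has a Hopf order over a ring in which $p$ is not invertible. The obstruction is an extension of Larson's divisibility theorem: if a semisimple Hopf algebra has a Hopf order over a number ring, then the degrees of the irreducible representations of each coideal subalgebra divide the dimension of that subalgebra.
\end{abstract}
\maketitle

\section*{Introduction}

The degrees of the irreducible representations of a finite group $G$ divide $|G|$. The classical proof rests on the fact that $\Co G$ is spanned by the subring $\Z G$. Larson \cite{La} carried this proof over to every complex semisimple Hopf algebra that has a Hopf order over a number ring. Kaplansky's sixth conjecture asks for the same divisibility in all complex semisimple Hopf algebras, so it would follow if such orders always existed.

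Cuadra and Meir \cite{CM1} discovered that they do not. Their examples are the Drinfeld twists of the group algebras of $(\Z_q\rtimes\Z_p)^2$ introduced by Galindo and Natale \cite{GN}. The phenomenon was later found in twists of alternating and symmetric groups \cite{CM2} and of groups of Lie type \cite{CCM,CM3}. In fact, every non-abelian finite simple group has a twist without orders over number rings \cite[Corollary 6.4]{CCM}.

Each of these Hopf algebras recovers an order as soon as the twist is undone. Since twisting the coproduct does not alter the algebra, Larson's theorem still accounts for their representation degrees. This led Cuadra and Meir to ask, in the introduction of \cite{CM1}, whether every complex semisimple Hopf algebra is a twist of one that has a Hopf order over a number ring. They also proposed the version in which the product may be twisted as well as the coproduct. A positive answer to the first question would prove Kaplansky's conjecture.

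The aim of this paper is to answer both questions in the negative, and to show that the answer does not change if one is also allowed to tensor with another Hopf algebra. Let $p,q,r$ be primes with $q\equiv -1 \pmod{2p}$ and $r\equiv 1\pmod{p^2}$. We construct a semisimple Hopf algebra $\HH_{p,q,r}$ from a $3$-cocycle $\omega$ on a group
$$G=(\F_r^2\times V)\rtimes(\Z_{p^2}\times\Z_p\times\Z_p),$$
where $V$ is a quadratic space over $\F_q$. In Theorem \ref{main} and Corollary \ref{twists} we prove:

\smallskip
{\it Let $K$ be any finite dimensional complex Hopf algebra. Suppose that $H'$ is obtained from $\HH_{p,q,r}\otimes K$ by a finite sequence of Drinfeld twists, cocycle deformations and dualizations. If $H'$ has a Hopf order over a subring $R$ of $\Co$, then $1/p\in R$.}
\smallskip

\noindent Thus the denominators cannot be blamed on a bad choice of fiber functor. They are forced by the tensor category of representations of the Drinfeld double.

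To prove this we need an obstruction that can be tested on all fiber functors of a category at once, without formulas for the twists. It is supplied by Theorem \ref{frobenius}:

\smallskip
{\it If a complex semisimple Hopf algebra has a Hopf order over a number ring, and $A$ is a coideal subalgebra of it, then the dimension of every simple $A$-module divides $\dim A$.}
\smallskip

\noindent Larson's theorem is the case where $A$ is the whole Hopf algebra. The proof has two steps. We first bound the denominator of the integral of $A$ by applying Skryabin's freeness theorem \cite{Sk} modulo a prime. We then run the Casimir element argument of \cite[Section 3]{CM1}, which builds on work of Rumynin \cite{Ru} and Lorenz \cite{Lo}. The non-existence theorem of \cite{CM1} is a quick consequence; see Remark \ref{CMexample}.

The rest of the proof relies on Ostrik's classification of module categories \cite{Os}. A fiber functor on the representations of the double of $\HH_{p,q,r}$ determines a subgroup $L$ of $G\times G$. Theorem \ref{frobenius} shows that, if there is a Hopf order in which $p$ is not inverted, then $L$ meets the diagonal in a group of order prime to $p$. The space $V$ and the cocycle $\omega$ are designed to make this impossible. The device of a group action on a quadratic space with no invariant Lagrangian subspace was used by Nikshych \cite{Ni} for a different purpose.

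Our examples are group-theoretical, so they satisfy Kaplansky's sixth conjecture by \cite[Theorem 1.5]{ENO}. We neither prove nor disprove that conjecture. What we show is that it cannot be reduced to Larson's theorem by twisting.

The paper has three sections. Section 1 collects the background on Hopf orders, coideal subalgebras and group-theoretical categories. In Section 2 we prove the divisibility theorem and apply it to fiber functors on $\Rep G$. In Section 3 we construct $\HH_{p,q,r}$ and prove the main result.

\section{Preliminaries}

Hopf algebras are finite dimensional and defined over $\Co$, unless otherwise stated. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, and $\varepsilon$ and $S$ denote the counit and the antipode. Our general references are \cite{Ra} for Hopf algebras and \cite{EGNO} for tensor categories. If $H$ is semisimple, then $S^2=\mathrm{id}$ and the regular character $\chi_{\mathrm{reg}}$ is a two-sided integral in $H^*$, by the theorems of Larson and Radford \cite[Chapter 16]{Ra}. The $p$-part of a natural number $n$ is denoted by $n_p$.

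\subsection{Hopf orders}\label{orders}
Let $R$ be a subring of $\Co$. A \emph{Hopf order} of $H$ over $R$ is a Hopf algebra $X$ over $R$, finitely generated and projective as a module, together with an isomorphism of Hopf algebras $X\otimes_R\Co\simeq H$.

\begin{definition}
Let $p$ be a prime. We call $H$ \emph{$p$-integral} if it has a Hopf order over a subring of $\Co$ in which $p$ is not invertible.
\end{definition}

A Hopf algebra with an order over a number ring is $p$-integral for all $p$.

By Chevalley's extension theorem, a subring in which $p$ is not invertible is contained in a valuation ring $R$, with field of fractions $\Co$, whose maximal ideal $\mathfrak m$ contains $p$. Orders of $p$-integral Hopf algebras will always be taken over such a ring. Note that $R$ is integrally closed and $R\cap\Q=\Z_{(p)}$. Finitely generated torsion-free $R$-modules are free. Hence, for every subspace $Y$ of $H$, the submodule $X\cap Y$ is a direct summand of $X$ that spans $Y$.

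\begin{lemma}\label{inherit}
If $H$ is $p$-integral, then so are $H^*$, the Drinfeld double $D(H)$, and every quotient Hopf algebra of $H$.
\end{lemma}

\begin{proof}
Let $X$ be a Hopf order of $H$. As in \cite[Lemma 1.1 and Proposition 1.9]{CM1}, the dual $X^\star=\{\varphi\in H^*:\varphi(X)\subseteq R\}$ is a Hopf order of $H^*$, and the image of $X$ in a quotient is a Hopf order of the quotient. Since $S$ has finite order, $S^{-1}(X)=X$. The structure maps of $D(H)=H^*\otimes H$ are composed of those of $H$ and $H^*$, the inverse antipode and the evaluation pairing. Therefore $X^\star\otimes_R X$ is a Hopf order of $D(H)$.
\end{proof}

Suppose that $H$ is semisimple. As $R$ is local, the Larson--Sweedler theorem in the form given by Pareigis \cite{Pa} provides an integral $\lambda\in X^\star$ such that $h\mapsto\lambda(\,\cdot\,h)$ maps $X$ bijectively onto $X^\star$. Thus, for $h\in H$,
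\begin{equation}\label{LS}
h\in X \iff \lambda(\,\cdot\,h)\in X^\star .
\end{equation}
By uniqueness of integrals, $\lambda=\lambda(1)\chi_{\mathrm{reg}}/\dim H$. In particular, $\lambda(1)\neq0$.

\subsection{Coideal subalgebras}
A \emph{right coideal subalgebra} of $H$ is a subalgebra $A$ with $\Delta(A)\subseteq A\otimes H$. Left coideal subalgebras are the right ones of $H^{\mathrm{cop}}$. We put $A^+=A\cap\ker\varepsilon$.

\begin{theorem}[{Skryabin \cite[Theorem 6.1]{Sk}}]\label{skryabin}
Let $A$ be a left or right coideal subalgebra of a finite dimensional Hopf algebra $H$ over any field. Then $A$ is a Frobenius algebra, and $H$ is free as a left and as a right $A$-module.
\end{theorem}

A surjective Hopf algebra map $\pi:H\to\bar H$ gives the right coideal subalgebra $A=\{h\in H:\pi(h_{(1)})\otimes h_{(2)}=1\otimes h\}$. It satisfies
\begin{equation}\label{kernel}
\dim A=\dim H/\dim\bar H \qquad\text{and}\qquad \ker\pi=HA^+ .
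\end{equation}
Indeed, $A$ is the space of invariants of the $\bar H^*$-module $H$, which is free by the Nichols--Zoeller theorem. This gives the first equality. For the second, $HA^+\subseteq\ker\pi$, and the two spaces have the same codimension by Theorem \ref{skryabin}.

\subsection{Twists and the Drinfeld double}\label{double}
We write $\ZZ(H)=\Rep D(H)$. This is the Drinfeld center of $\Rep H$, and we regard it only as a tensor category. We use the following standard facts, see \cite[Chapters 5, 7 and 8]{EGNO}.

A Drinfeld twist does not change $\Rep H$, so it does not change $\ZZ(H)$. There is a tensor equivalence $\ZZ(H^*)\simeq\ZZ(H)$. A cocycle deformation of $H$ is the dual of a twist of $H^*$, so it does not change $\ZZ(H)$ either. Moreover, $\ZZ(H\otimes K)\simeq\ZZ(H)\boxtimes\ZZ(K)$.

By a fusion subcategory we mean a semisimple full tensor subcategory closed under subquotients. Every fusion subcategory of $\Rep H$ has the form $\Rep\bar H$ for a quotient Hopf algebra $\bar H$.

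\subsection{Group-theoretical categories}\label{gt}
Let $E$ be a finite group and $\eta$ a normalized $3$-cocycle on $E$ with values in $\Co^\times$. A subgroup $F$ and a $2$-cochain $\alpha$ on $F$ with $d\alpha=\eta|_F$ define an algebra $\Co^\alpha F$ in $\Vect_E^\eta$. Its bimodules form a fusion category $\C(E,\eta,F,\alpha)$ of dimension $|E|$. We need the following results of Ostrik \cite[Sections 2 and 3]{Os}; see also \cite[Section 9.7]{EGNO}.

\begin{enumerate}
\item[(O1)] Every indecomposable semisimple module category over $\C(E,\eta,F,\alpha)$ is the category of $(\Co^\alpha F,\Co^\beta L)$-bimodules in $\Vect_E^\eta$, for some subgroup $L$ and some $\beta$ with $d\beta=\eta|_L$.
\item[(O2)] This module category has a single simple object, that is, it is a fiber functor, if and only if $E=FL$ and the $2$-cocycle $\alpha/\beta$ on $F\cap L$ is non-degenerate.
\item[(O3)] The center of $\C(E,\eta,F,\alpha)$ is equivalent to the center of $\Vect_E^\eta$. As a tensor category, the latter is $\C(E\times E,\eta\times\eta^{-1},E_{\mathrm{diag}},1)$, where $E_{\mathrm{diag}}$ is the diagonal subgroup.
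\end{enumerate}

Let $M$ be a subgroup of a finite group $F$, and let $U$ be an irreducible projective representation of $M$ with $(\dim U)^2=|M|$. Then $U$ is the only irreducible projective representation with its cocycle, and we get a fiber functor on $\Rep F$:
\begin{equation}\label{PhiMU}
\Phi_{M,U}(W)=\Hom_M(U,W\otimes U).
\end{equation}
Its tensor structure sends $f\otimes f'$ to $(\mathrm{id}_W\otimes f')\circ f$.

\begin{lemma}\label{restrict}
Assume that $\eta$ is identically $1$ on $F$, and identify $\Rep F$ with the subcategory of $\C(E,\eta,F,1)$ formed by the bimodules supported on $F$. Let $\Phi$ be a fiber functor on $\C(E,\eta,F,1)$. Then there is a subgroup $L$ of $E$ such that $E=FL$, the class of $\eta|_L$ is trivial, and the restriction of $\Phi$ to $\Rep F$ has the form $\Phi_{M,U}$ with $M=F\cap L$.
\end{lemma}

\begin{proof}
Take $(L,\beta)$ as in (O1). By (O2), $E=FL$. Let $\mathcal N$ be the category of right $\Co^\beta L$-modules in $\Vect_E^\eta$. Its simple objects are indexed by $E/L$. It is a left module category over $\Vect_F$, and $F$ permutes the simple objects transitively with stabilizer $M$. So $\mathcal N$ is the indecomposable $\Vect_F$-module category attached to $M$ and some $2$-cocycle on $M$.

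The module category of $\Phi$ consists of the left $\Co F$-modules in $\mathcal N$. As a module category over $\Rep F$, it is therefore the category of projective representations of $M$ with a fixed cocycle, on which $\Rep F$ acts by restriction and tensor product. It has a single simple object $U$. Hence $(\dim U)^2=|M|$ and $\Phi$ restricts to $\Phi_{M,U}$.
\end{proof}

\section{Frobenius divisibility for coideal subalgebras}

In this section we obtain the obstruction to the existence of Hopf orders.

\subsection{The integral of a coideal subalgebra}
Let $H$ be semisimple and let $A$ be a right coideal subalgebra of dimension $n$. The trivial $H$-module is projective, so it is projective over $A$ by Theorem \ref{skryabin}. This holds on both sides. Thus there are $e,e'\in A$ of counit $1$ with $ae=\varepsilon(a)e$ and $e'a=\varepsilon(a)e'$ for all $a\in A$. Then $e'=e'e=e$.

\begin{lemma}\label{integral}
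Let $X$ be a Hopf order of $H$ over a valuation ring $R$ as in Subsection \ref{orders}. Then $ne\in X$.
\end{lemma}

\begin{proof}
Put $\varphi=n\lambda(\,\cdot\,e)$. By \eqref{LS}, we must show that $\varphi\in X^\star$. Consider
$$A^\dagger=\{\psi\in H^*:\psi(ha)=\psi(h)\varepsilon(a)\ \text{ for all } h\in H,\ a\in A\}.$$
This is a subalgebra of $H^*$ because $\Delta(A)\subseteq A\otimes H$. It is a one-sided coideal because it is stable under $\psi\mapsto\psi(h\,\cdot\,)$. By Theorem \ref{skryabin} it is a Frobenius algebra, so its space of left integrals, for the augmentation $\psi\mapsto\psi(1)$, has dimension one.

We claim that $\varphi$ spans this space. Clearly $\varphi\in A^\dagger$. For $\psi\in A^\dagger$ and $h\in H$ we have
$$(\psi\varphi)(h)=n\psi(h_{(1)})\lambda(h_{(2)}e)=n\psi(h_{(1)}e_{(1)})\lambda(h_{(2)}e_{(2)})=\psi(1)\varphi(h),$$
since $\Delta(e)\in A\otimes H$ and $\lambda$ is an integral. As $H$ is free over $A$, we have $\chi_{\mathrm{reg}}(e)=\dim eH=\dim H/n$. Hence $\varphi(1)=\lambda(1)\neq0$, and the claim follows.

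Set $Y=A^\dagger\cap X^\star$. It is a direct summand of $X^\star$, so $Y/\mathfrak mY$ is a one-sided coideal subalgebra of the Hopf algebra $X^\star/\mathfrak mX^\star$ over $R/\mathfrak m$. By Theorem \ref{skryabin}, $X^\star/\mathfrak mX^\star$ is a free left $Y/\mathfrak mY$-module. Lift a basis to elements $\theta_j\in X^\star$. By Nakayama's lemma and a comparison of ranks, the $\theta_j$ form a basis of $X^\star$ over $Y$, and hence of $H^*$ over $A^\dagger$.

Write $\lambda=\sum_j\psi_j\theta_j$ with $\psi_j\in Y$. Since $\psi\lambda=\psi(1)\lambda$ for all $\psi\in A^\dagger$, each $\psi_j$ is a left integral of $A^\dagger$. So $\psi_j=\psi_j(1)\lambda(1)^{-1}\varphi$. As $\lambda(1)=\sum_j\psi_j(1)\theta_j(1)$, we conclude that
$$\varphi=\sum_j\theta_j(1)\psi_j\in X^\star. \eqno\qedhere$$
\end{proof}

\subsection{The divisibility theorem}
For an $H$-module $W$, the algebra $\End(W)=W\otimes W^*$ carries the action $h\cdot x=h_{(1)}xS(h_{(2)})$. Its $A$-invariants are the $A$-linear endomorphisms:
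\begin{equation}\label{commutant}
\{x\in\End(W): A^+\cdot x=0\}=\End_A(W).
\end{equation}
Indeed, recall that $\Delta(A)\subseteq A\otimes H$. If $x$ commutes with $A$, then $a\cdot x=xa_{(1)}S(a_{(2)})=\varepsilon(a)x$. Conversely, if $x$ is invariant, then $ax=(a_{(1)}\cdot x)a_{(2)}=xa$.

\begin{theorem}\label{frobenius}
Let $A$ be a left or right coideal subalgebra of a semisimple Hopf algebra $H$, and let $d$ be the dimension of a simple $A$-module. If $H$ is $p$-integral, then $d_p$ divides $\dim A$. In particular, if $H$ has a Hopf order over a number ring, then $d$ divides $\dim A$.
\end{theorem}

\begin{proof}
Replacing $H$ by $H^{\mathrm{cop}}$ if necessary, we may assume that $A$ is a right coideal. Let $W=H$ be the regular module and put $B=\End_A(W)$. By \eqref{commutant}, the map $\Pi(x)=e_{(1)}xS(e_{(2)})$ is a projection of $\End(W)$ onto $B$. It satisfies $\Pi(bx)=b\Pi(x)$ for $b\in B$. It preserves the trace, because $S^2=\mathrm{id}$ gives $S(e_{(2)})e_{(1)}=1$. Thus
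\begin{equation}\label{orthogonal}
\tr(b\,\Pi(x))=\tr(bx)\qquad\text{for all } b\in B,\ x\in\End(W).
\end{equation}
An element of $B$ orthogonal to $B$ for the trace form is therefore orthogonal to $\End(W)$, and so it is zero. Hence the trace form is non-degenerate on $B$, and $B$ is semisimple. Since $W$ is free over $A$, the algebra $B$ is a matrix algebra over $A^{\mathrm{op}}$. We recover the known fact that $A$ is semisimple.

Write $A=\prod_i\M_{d_i}(\Co)$, with matrix units $u^i_{kl}$. The map
$$x\longmapsto\sum_i\frac1{d_i}\sum_{k,l}u^i_{kl}\,x\,u^i_{lk}$$
also takes values in $B$ and satisfies \eqref{orthogonal}. By non-degeneracy, it equals $\Pi$. An element $\sum f\otimes g$ of $\End(W)\otimes\End(W)$ is determined by the map $x\mapsto\sum fxg$. Consequently,
$$e_{(1)}\otimes S(e_{(2)})=\sum_i\frac1{d_i}\,C_i,\qquad\text{where } C_i=\sum_{k,l}u^i_{kl}\otimes u^i_{lk}.$$
Left multiplication by this element on $H\otimes H$ has the eigenvector $u^i_{11}\otimes u^i_{11}$, with eigenvalue $1/d_i$.

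Now let $X$ be a Hopf order over $R$. By Lemma \ref{integral}, $n\,e_{(1)}\otimes S(e_{(2)})$ belongs to $X\otimes_RX$. Its eigenvalues are then integral over $R$. Hence $n/d_i\in R\cap\Q=\Z_{(p)}$ for all $i$.
\end{proof}

\subsection{Fiber functors on representations of a group}

\begin{proposition}\label{obstruction}
Let $G=O\rtimes P$, where $P$ is a $p$-group and $O$ is abelian of order prime to $p$. Assume that some character $\theta:O\to\Co^\times$ has trivial stabilizer in $P$. Let $T$ be the Hopf algebra defined by a fiber functor $\Phi=\Phi_{M,U}$ on $\Rep G$. If $T$ is $p$-integral, then $p$ does not divide $|M|$.
\end{proposition}

\begin{proof}
The subcategory $\Rep P$ of $\Rep G\simeq\Rep T$ corresponds to a quotient $\pi:T\to\bar T$. Let $A$ be the right coideal subalgebra attached to $\pi$. By \eqref{kernel}, $\dim A=|O|$.

Put $W=\Ind_O^G\theta$. As an $O$-module, it is the sum of the $|P|$ distinct conjugates of $\theta$. Hence the largest subobject of $W\otimes W^*$ that lies in $\Rep P$ is the subalgebra $\End_O(W)=\Fun(P)$ of functions on $P$. It follows that $B:=\Phi(\Fun(P))$ is the subalgebra of $\End(\Phi(W))$ formed by the elements killed by $\ker\pi$. By \eqref{kernel} and \eqref{commutant},
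$$B=\End_A(\Phi(W)).$$

We first determine $\Phi(W)$ as a $B$-module. Taking the fiber at $1\in P$ is an equivalence from left $\Fun(P)$-modules in $\Rep G$ to $\Rep O$. It sends $W\otimes\Co G$ to $\theta\otimes\Co G$ and $\Fun(P)\otimes\Co G$ to $\Co G$, and these two $O$-modules are isomorphic. Applying $\Phi$ we get $\Phi(W)^{\oplus|G|}\simeq B^{\oplus|G|}$. Therefore $\Phi(W)\simeq B$ as left $B$-modules.

We next determine the algebra $B$. Let $\bar M$ be the image of $M$ in $P$, so that $|\bar M|=|M|_p$. By \eqref{PhiMU}, $B^{\mathrm{op}}$ is the algebra of $M$-equivariant maps $P\to\End(U)$. It is thus a product of $[P:\bar M]$ copies of $\End_{M\cap O}(U)$. By Clifford's theorem,
$$U|_{M\cap O}\simeq(U_1\oplus\dots\oplus U_k)^{\oplus d},$$
where the $U_i$ are pairwise non-isomorphic, irreducible and of the same dimension. So $B$ is a product of $k[P:\bar M]$ copies of $\M_d(\Co)$. As $\dim B=|P|$, we obtain $kd^2=|M|_p$. In particular, $d$ is a power of $p$.

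Each simple $B$-module occurs $d$ times in $\Phi(W)\simeq B$. Since $A$ is semisimple, the double centralizer theorem shows that $A$ has a simple module of dimension $d$. By Theorem \ref{frobenius}, $d$ divides $|O|$, so $d=1$. Then $k=|M|_p$. But $k$ divides $\dim U$, and $(\dim U)^2=|M|$. This forces $|M|_p=1$.
\end{proof}

\begin{remark}\label{CMexample}
For the Hopf algebras of \cite{CM1} we have $O=\Z_q\times\Z_q$ and $M=P=\Z_p\times\Z_p$. The proof exhibits a coideal subalgebra of dimension $q^2$ with a simple module of dimension $p$. This recovers \cite[Theorem 2.3]{CM1}. It also shows that Theorem \ref{frobenius} is false without the hypothesis on orders.
\end{remark}

\section{Non-existence of Hopf orders up to twist}

Throughout this section $p,q,r$ are primes such that
$$q\equiv-1\pmod{2p}\qquad\text{and}\qquad r\equiv1\pmod{p^2}.$$
They are pairwise distinct and $q$ is odd. By Dirichlet's theorem, there are infinitely many choices of $q$ and $r$ for each $p$.

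\subsection{A quadratic space}
If $p=2$, let $\F=\F_q$ and $\bar u=u$ for $u\in\F$. If $p$ is odd, let $\F=\F_{q^2}$ and $\bar u=u^q$. In both cases $\F^\times$ contains an element $\zeta$ of order $p$, and $\zeta\bar\zeta=1$. Consider $V=\F^4$, with coordinates $v_{jk}$ for $j,k\in\{0,1\}$, as a vector space over $\F_q$. It carries the non-degenerate quadratic form
$$Q(v)=v_{00}\bar v_{00}-v_{01}\bar v_{01}-v_{10}\bar v_{10}+v_{11}\bar v_{11}.$$
Define two commuting isometries of order $p$ by
$$(t_1v)_{jk}=\zeta^jv_{jk},\qquad (t_2v)_{jk}=\zeta^kv_{jk},$$
and put $t=t_1t_2$. By a \emph{Lagrangian} we mean a totally isotropic $\F_q$-subspace of half the dimension. The subspaces
$$V_1=\{v: v_{00}=v_{01},\ v_{10}=v_{11}\},\qquad V_2=\{v: v_{00}=v_{10},\ v_{01}=-v_{11}\}$$
are Lagrangians. Since $q$ is odd, they meet in $0$. Thus
\begin{equation}\label{V1V2}
V=V_1\oplus V_2,\qquad t_1V_1=V_1,\qquad t_2V_2=V_2.
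\end{equation}
The isometry $t$ behaves very differently from its two factors.

\begin{lemma}\label{lagrangian}
Equip $V\oplus V$ with the form $(v,v')\mapsto Q(v)-Q(v')$. Let $i\in\Z_p$, and let $\Lambda$ be a Lagrangian of $V\oplus V$ stable under $\gamma=(t^i,t^{i-1})$. Then $\Lambda$ contains a non-zero vector of the form $(v,v)$.
\end{lemma}

\begin{proof}
The isotypic components of the semisimple $\F_q\langle\gamma\rangle$-module $V\oplus V=\F^8$ are sums of coordinate lines. So they are non-degenerate and mutually orthogonal. The subspace $\Lambda$ is the sum of its intersections with them. By counting dimensions, each intersection is a Lagrangian of the corresponding component.

Suppose that $p=2$. Then $\gamma$ is $(t,1)$ or $(1,t)$. Its $(-1)$-eigenspace is a plane with the form $\pm(v_{01}^2+v_{10}^2)$. This plane is anisotropic because $q\equiv3\pmod4$. So there is no stable Lagrangian at all.

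Suppose that $p$ is odd. Every non-trivial simple $\F_q\langle\gamma\rangle$-module has dimension $2$. It is a copy of $\F$ on which $\gamma$ acts by $\zeta^m$, and it is determined by the pair $\pm m\neq0$. A component formed by $l$ such coordinate lines has dimension $2l$. It contains a stable Lagrangian, of dimension $l$, so $l$ is even. The exponents $m$ of the eight coordinates are
$$0,\ i,\ i,\ 2i,\ 0,\ i-1,\ i-1,\ 2i-2.$$
After removing the equal pairs we are left with the distinct elements $2i$ and $2i-2$ of $\Z_p$. The parity condition forces them to be opposite. Hence $i-1=-i$, that is, $\gamma=(t^i,t^{-i})$ with $i\neq0$.

Let $V'=\{v\in V:v_{00}=0\}$. Then $V'\oplus V'$ is the sum of the non-trivial isotypic components. It contains the following three Lagrangians, each of dimension $6$:
$$\Lambda_1=\Lambda\cap(V'\oplus V'),\quad \Lambda_2=\{(v,\bar v):v\in V'\},\quad \Lambda_3=\{(v,v):v\in V'\}.$$
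The first two are stable under $\gamma$, so $\dim(\Lambda_1\cap\Lambda_2)$ is even. On the other hand, $\dim(\Lambda_2\cap\Lambda_3)=3$. Recall that the Lagrangians of a split quadratic space of dimension $12$ fall into two families, and that two of them lie in the same family exactly when their intersection has even dimension. Thus $\Lambda_1$ and $\Lambda_3$ lie in different families. Their intersection has odd dimension, so it is not zero.
\end{proof}

\subsection{The Hopf algebra $\HH_{p,q,r}$}
Let $P=\Z_{p^2}\times\Z_p\times\Z_p$. We write its elements as $g=(a,b,c)$, and we write $a(g),b(g),c(g)$ for the least non-negative representatives of the coordinates. Let $N=\F_r^2$ and choose $\xi\in\F_r^\times$ of order $p^2$. We let $(a,b,c)$ act
$$\text{on } N \text{ by } \operatorname{diag}(\xi^a,\xi^{pc}),\qquad\text{and on } V \text{ by } t_1^{\,b-a}t_2^{\,b}.$$
Set
$$O=N\times V,\qquad G=O\rtimes P.$$
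A character of $N$ that is non-trivial on both coordinates has stabilizer $\langle(0,1,0)\rangle$. The element $(0,1,0)$ acts on $V$ by $t\neq1$, so it moves some character of $V$. The product of these two characters has trivial stabilizer in $P$. Hence Proposition \ref{obstruction} applies to $G$.

We define a $3$-cocycle $\omega=\omega_P\,\omega_V$ on $G$. The first factor is inflated from $P$. With $\epsilon=\exp(2\pi\sqrt{-1}/p)$, it is given by
$$\omega_P(g,h,k)=\epsilon^{\,c(g)\kappa(h,k)},\qquad \kappa(h,k)=\Big\lfloor\frac{b(h)+b(k)}p\Big\rfloor .$$
It is a cocycle because the exponent is the cup product of a $1$-cocycle and a $2$-cocycle with values in $\Z_p$.

For the second factor, let $Y$ be a finite $\F_q$-vector space. The cup product on $H^2(Y,\Z)\simeq\Hom(Y,\F_q)$ defines a homomorphism, natural in $Y$,
$$\{\text{quadratic forms on }Y\}\longrightarrow H^4(Y,\Z)\simeq H^3(Y,\Co^\times).$$
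It is bijective when $\dim Y=1$. The image $[Q]$ of $Q$ is invariant under $G$. Since $V$ is a normal Sylow $q$-subgroup of $G$, restriction identifies the $q$-primary part of $H^3(G,\Co^\times)$ with $H^3(V,\Co^\times)^G$. Let $\omega_V$ be a normalized cocycle representing the class that corresponds to $[Q]$. The group $\mu_{q^\infty}$ of roots of unity of $q$-power order is a direct factor of $\Co^\times$, and we choose $\omega_V$ with values in it.

Consider the subgroups
$$P_1=\{(a,b,c):b=0\},\qquad P_2=\{(a,b,c):a\equiv b \bmod p\}$$
of $P$. The group $P_j$ acts on $V$ through powers of $t_j$. By \eqref{V1V2}, we obtain subgroups
$$F_1=(N\times V_1)\rtimes P_1,\qquad F_2=V_2\rtimes P_2$$
of $G$. Their intersection is $P_0=P_1\cap P_2=\{(a,0,c):p\mid a\}\simeq\Z_p\times\Z_p$. Comparing orders, we see that $G=F_1F_2$.

\begin{proposition}\label{existence}
There are $2$-cochains $\alpha_j$ on $F_j$, for $j=1,2$, such that $d\alpha_j=\omega|_{F_j}$ and $\alpha_1/\alpha_2$ is non-degenerate on $P_0$.
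\end{proposition}

\begin{proof}
The Sylow $q$-subgroup of $F_j$ is $V_j$, and $Q$ vanishes on it. So $\omega_V|_{F_j}=d\nu_j$ for some $2$-cochain $\nu_j$, which we can take with values in $\mu_{q^\infty}$.

The cocycle $\omega_P$ is identically $1$ on $P_1$. For $h\in P_2$, write $a(h)=b(h)+p\,s(h)$ with $0\le s(h)<p$. Then
$$s(hk)\equiv s(h)+s(k)+\kappa(h,k)\pmod p\qquad\text{for } h,k\in P_2.$$
Define $\beta(g,h)=\epsilon^{\,c(g)s(h)}$ on $P_2$. We have
$$d\beta(g,h,k)=\frac{\beta(h,k)\beta(g,hk)}{\beta(gh,k)\beta(g,h)}=\epsilon^{\,c(g)(s(hk)-s(h)-s(k))}=\omega_P(g,h,k).$$
Inflate $\beta$ to $F_2$, and put $\alpha_1=\nu_1$ and $\alpha_2=\nu_2\beta$.

On the $p$-group $P_0$ the cocycle $\nu_1/\nu_2$ is a coboundary, because its values lie in $\mu_{q^\infty}$. The map $(s,c):P_0\to\Z_p\times\Z_p$ is an isomorphism, so the pairing
$$\beta(g,h)\beta(h,g)^{-1}=\epsilon^{\,c(g)s(h)-c(h)s(g)}$$
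is non-degenerate on $P_0$. Hence so is $\alpha_1/\alpha_2$.
\end{proof}

By (O2), the pair $(F_2,\alpha_2)$ defines a fiber functor on $\C(G,\omega,F_1,\alpha_1)$.

\begin{definition}
We denote by $\HH_{p,q,r}$ the semisimple Hopf algebra reconstructed from this fiber functor. Its dimension is $|G|$, which equals $16q^4r^2$ if $p=2$ and $p^4q^8r^2$ if $p$ is odd.
\end{definition}

\subsection{No twist of $\HH_{p,q,r}$ has a Hopf order over a number ring}
The last ingredient is the following property of the pair $(G,\omega)$.

\begin{proposition}\label{intersection}
Let $L$ be a subgroup of $G\times G$ such that $G\times G=G_{\mathrm{diag}}L$ and the class of $\omega\times\omega^{-1}$ is trivial on $L$. Then $p$ divides the order of $M=G_{\mathrm{diag}}\cap L$.
\end{proposition}

\begin{proof}
The factorization gives $|L|=|G|\,|M|$.

We first look at the prime $q$. The group $\Lambda=L\cap(V\times V)$ is a normal Sylow $q$-subgroup of $L$, so $|\Lambda|=|V|\,|M|_q$. Take $(v,v')\in\Lambda$ and pull $\omega\times\omega^{-1}$ back along the homomorphism $\F_q\to L$, $x\mapsto(xv,xv')$. By naturality, the result is the class of the quadratic form $x\mapsto(Q(v)-Q(v'))x^2$. This class is trivial, so $Q(v)=Q(v')$. Thus $\Lambda$ is totally isotropic in $V\oplus V$, which gives $|\Lambda|\le|V|$. We deduce that $|M|_q=1$. Hence $\Lambda$ is a Lagrangian that meets the diagonal in $0$.

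Now assume that $p$ does not divide $|M|$. The image $\bar L$ of $L$ in $P\times P$ then has order $|L|_p=|P|$. Since $P$ is abelian, the map
$$\bar L\longrightarrow P,\qquad (g,h)\longmapsto gh^{-1},$$
is a homomorphism. It is surjective because $P\times P=P_{\mathrm{diag}}\bar L$, and so it is an isomorphism. Let $(g,h)\in\bar L$ be the preimage of $(0,1,0)$. It has order $p$. Therefore $a(g)$ and $a(h)$ are divisible by $p$. Moreover, $b(h)\equiv b(g)-1\pmod p$. So $(g,h)$ acts on $V\oplus V$ as $(t^i,t^{i-1})$, with $i=b(g)$.

The conjugation action of $L$ on $V\times V$ factors through $\bar L$ and preserves $\Lambda$. Hence $\Lambda$ is stable under $(t^i,t^{i-1})$. This contradicts Lemma \ref{lagrangian}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\ZZ=\ZZ(\HH_{p,q,r})$.
\begin{enumerate}
\item[(i)] If $\Rep T$ is tensor equivalent to $\ZZ$, then the Hopf algebra $T$ is not $p$-integral.
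\item[(ii)] If $\ZZ(H')$ has a fusion subcategory that is tensor equivalent to $\ZZ$, then the Hopf algebra $H'$ is not $p$-integral.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By (O3), $\ZZ\simeq\C(G\times G,\omega\times\omega^{-1},G_{\mathrm{diag}},1)$, and $T$ defines a fiber functor on this category. Lemma \ref{restrict} provides a subgroup $L$ as in Proposition \ref{intersection} such that this fiber functor restricts to $\Phi_{M,U}$ on the subcategory $\Rep G$, where $M=G_{\mathrm{diag}}\cap L$. The Hopf algebra defined by $\Phi_{M,U}$ is thus a quotient of $T$. By Proposition \ref{intersection}, $p$ divides $|M|$. By Proposition \ref{obstruction}, this quotient is not $p$-integral. By Lemma \ref{inherit}, neither is $T$.

(ii) The fusion subcategory is $\Rep T$ for a quotient $T$ of $D(H')$. If $H'$ were $p$-integral, then $T$ would be too by Lemma \ref{inherit}, against (i).
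\end{proof}

\begin{corollary}\label{twists}
Let $K$ be any finite dimensional complex Hopf algebra, and let $H'$ be obtained from $\HH_{p,q,r}\otimes K$ by a finite sequence of Drinfeld twists, cocycle deformations and dualizations. If $H'$ has a Hopf order over a subring $R$ of $\Co$, then $1/p\in R$. In particular, $H'$ has no Hopf order over any number ring.
\end{corollary}

\begin{proof}
By Subsection \ref{double}, $\ZZ(H')\simeq\ZZ\boxtimes\ZZ(K)$. Apply Theorem \ref{main}(ii).
\end{proof}

The case $K=\Co$ answers the two questions of \cite{CM1}.

\begin{remark}
Let $\Sigma$ be a finite set of primes, and let $H$ be the tensor product of one Hopf algebra $\HH_{p,q,r}$ for each $p\in\Sigma$. By Corollary \ref{twists}, every ring over which some iterated twist of $H$ has a Hopf order contains $1/p$ for all $p\in\Sigma$.
\end{remark}

\subsection{The smallest example}
The smallest member of our family is $\HH_{2,3,5}$, of dimension $2^4\cdot3^4\cdot5^2=32400$. We do not know the least dimension of a semisimple Hopf algebra that cannot be twisted into one with a Hopf order over a number ring.

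\end{document}
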